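# Weighting Survival Pseudo-observations: Arbitrary Weights and the Whole Follow-up

Claude

*Autonomous unpublished manuscript*

*Abstract:* Jackknife pseudo-observations are meant to let an analyst weight censored survival outcomes as though they were complete. Zeng, Li, Hu and Li (2023) justified this for smooth balancing weights from a parametric propensity score model. We show that, under completely independent censoring, the method of constructing the weights is immaterial. A weighted sum of pseudo-observations equals its complete-data counterpart, plus a sum of independent terms, plus a remainder. We bound the remainder with a universal constant, for every sample size, weight vector and censoring distribution, and the rate cannot be improved. Under a negligibility condition on the weights and a tail condition, the censored-data estimator has a limit law if and only if the complete-data estimator has one. A closed-form correction makes sandwich variance estimators consistent. The results reach the end of follow-up, under an integrability condition that is necessary already in a randomized trial, and they cover the unrestricted mean.

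## 1. Introduction

Observational comparisons of survival times face both confounding and right-censoring. Pseudo-observations (Andersen, Klein and Rosthøj, 2003) separate the two problems. Each outcome is replaced by a jackknife statistic of the Kaplan–Meier estimator, and a complete-data method then adjusts for confounding. Andersen, Syriopoulou and Parner (2017) paired this device with inverse probability weights. Zeng et al. (2023) extended it to the balancing weights of Li, Morgan and Zaslavsky (2018) and Li and Li (2019). Their Theorem 1 gives consistency and asymptotic normality when the tilting function is smooth and the propensity score is fitted by parametric maximum likelihood.

That theorem rests on the von Mises expansions of Graw, Gerds and Schumacher (2009), Jacobsen and Martinussen (2016) and Overgaard, Parner and Pedersen (2017). The closest later result we know is that of Overgaard (2024). For regression on pseudo-observations, he writes the asymptotic variance as the complete-data variance plus a censoring term, and finds the upward bias of the sandwich estimator. Other work analyzes particular weighting or matching schemes for survival data (Lin, Ni and Lu, 2023; Irish, Zubizarreta and Luedtke, 2026; Xu et al., 2026).

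Three questions remain. First, the pseudo-observation theory above treats weights that are smooth functions of a finite-dimensional parameter. This excludes matching, sharp trimming, and weights obtained by machine learning. Second, it gives no finite-sample error bound. Third, the expansions require a positive probability of being under observation at the evaluation time. For the Kaplan–Meier estimator itself this restriction was lifted by Gill (1983), Stute (1995) and Akritas (2000); see also Tian et al. (2020). For weighted pseudo-observations, Zeng et al. (2023) examined the unrestricted mean by simulation.

This paper answers all three with one inequality. We condition on everything except the censoring times, so the weights become constants. Conditioning on event times is also used by Li and Small (2023) for the logrank test, and we rely on Efron's (1967) redistribution form of the Kaplan–Meier estimator. The key observation is that, as censorings are applied one at a time, every weighted sum of pseudo-observations is a martingale until only two units remain at risk. Its jumps are explicit and can be bounded without positivity.

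## 2. Weighting with survival outcomes

### 2.1 Data, estimands and assumptions

Unit $i=1,\dots,N$, with $N\ge2$, has treatment $Z_i$, covariates $X_i$, event time $T_i\in(0,\infty)$ and censoring time $C_i$. We observe $Z_i$, $X_i$, $\widetilde T_i=T_i\wedge C_i$ and $\Delta_i=1\{T_i\le C_i\}$. Ties are allowed, with events preceding censorings.

The outcome is $Y_i=\nu_k(T_i;t)$, where $\nu_1(T;t)=1\{T\ge t\}$ and $\nu_2(T;t)=T\wedge t$. We allow $t=\infty$ when $k=2$. For a tilting function $h$ and potential event times $T(j)$, the usual estimand is
$$\tau=\mathbb E[h(X)\{\nu_k(T(j);t)-\nu_k(T(j');t)\}]/\mathbb E\,h(X).$$
It is the survival probability causal effect (SPCE) for $k=1$. For $k=2$ it is the restricted average causal effect (RACE), or the average survival causal effect (ASCE) if $t=\infty$.

Let $\mathcal G$ be generated by all the $(Z_i,X_i,T_i)$ and any external randomization used to construct the weights. Throughout we assume completely independent censoring:

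**(A)** The $C_i$ are i.i.d., independent of $\mathcal G$, with survival function $G(s)=\Pr(C>s)$.

Unconfoundedness and overlap matter only for the behavior of the complete-data estimator.

### 2.2 Weighted pseudo-observations

The Kaplan–Meier estimator starts with equal masses. A censored unit shares its mass equally among the units still at risk. If none is left and the censoring time is $s$, we assign that mass the outcome value $\omega(s)$. Let $\widehat\theta$ be the resulting mean outcome.

For finite $t$ we take $\omega\equiv\nu_k(t;t)$, which extends the survival curve as a constant. For the ASCE we take $\omega(s)=s$, which integrates the curve up to the largest observation in the sample being used. The pseudo-observations are $\widehat\theta_i=N\widehat\theta-(N-1)\widehat\theta_{-i}$.

For **any** $\mathcal G$-measurable vector $a=(a_1,\dots,a_N)$, with Euclidean norm $\|a\|$, define
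$$\widehat\tau=\sum_i a_i\widehat\theta_i,\qquad \widehat\tau^\circ=\sum_i a_iY_i .$$
Thus $\widehat\tau^\circ$ is the estimator one would use without censoring. With $\widehat w_j=\widehat h/\widehat e_j$ and $\widehat e_j$ the fitted propensity score, the estimator of Zeng et al. (2023) has
$$a_i=\frac{1\{Z_i=j\}\widehat w_j(X_i)}{\sum_l1\{Z_l=j\}\widehat w_j(X_l)}-\frac{1\{Z_i=j'\}\widehat w_{j'}(X_i)}{\sum_l1\{Z_l=j'\}\widehat w_{j'}(X_l)} .\tag{2.1}$$

## 3. Theoretical properties

We give a finite-sample inequality, its large-sample consequences, and a converse at the end of follow-up. Proofs are in the Appendix.

Let $n(s)=\#\{i:T_i>s\}$, and let a bar denote the average over these $n(s)$ units. Put
$$c(s)=\overline{aY}(s)-\bar a(s)\bar Y(s),\qquad f_i(s)=a_i\{Y_i-\bar Y(s)\}-c(s),\qquad \xi_i(s)=\frac{1\{C_i>s\}}{G(s)},$$
with $\xi_i(0-)=G(0-)=1$ and $0/0=0$. The linear term and its variance are
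$$L=\sum_i\int_{[0,T_i)}f_i\,d\xi_i,\qquad \sigma_N^2=\int\sum_{i:T_i>s}f_i(s)^2\,d(1/G)(s).$$
When $\sigma_N<\infty$, the summands of $L$ are independent and centered given $\mathcal G$. If $G$ jumps to zero, $d(1/G)$ has an infinite atom there, and $0\cdot\infty=0$.

The remainder is $R=\widehat\tau-\widehat\tau^\circ-L$. To bound it, let $\alpha^*(s)=\sup_{v\le s}\overline{a^2}(v)$ and
$$D(s)=\sum_{i:T_i>s}\{a_i^2+\alpha^*(s)\}\{Y_i-\omega(s)\}^2,\qquad \mathcal B=\int\min\Big\{1,\frac1{n(s)G(s)}\Big\}D(s)\,d(1/G)(s).$$
We write $d_W$ for the Wasserstein distance of order one.

**Theorem 1.** *There is a universal constant $K$ such that the following hold under (A).*

*(a) For all weights, real outcomes $Y_i$, measurable $\omega$ and censoring distributions,*
$$\mathbb E(R^2\mid\mathcal G)\le K\mathcal B .$$

*(b) Let $t<\infty$, $g=G(t-)>0$ and $n_t=\#\{i:T_i\ge t\}\ge1$. Put $\beta=1$ if $k=1$ and $\beta=t$ if $k=2$. Then*
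$$\mathbb E(R^2\mid\mathcal G)\le\frac{K\beta^2\|a\|^2}{n_tg^2},\qquad d_W\{\mathcal L(\widehat\tau-\widehat\tau^\circ\mid\mathcal G),\mathcal N(0,\sigma_N^2)\}\le\frac{K\beta}{g}\Big(\max_i|a_i|+\frac{\|a\|}{\sqrt{n_t}}\Big).$$

*(c) Let $R_k(s)$ and $\mathcal B_k(s)$ refer to the outcome $\nu_k(\cdot\,;s)$. For $t<\infty$,*
$$\mathbb E\Big[\sup_{s\le t}\{R_1(s)^2+R_2(s)^2/t^2\}\,\Big|\,\mathcal G\Big]\le K(\log N)^2\,\mathcal B_1(t).$$

*(d) The first bound in (b) is sharp. For every even $N$ and $1/(N-1)\le g\le1/2$, there is a configuration with $k=1$ and $n_t=N/2$ such that, for all functions $\psi_i$,*
$$\mathbb E\Big[\Big\{\widehat\tau-\sum_i\psi_i(C_i)\Big\}^2\,\Big|\,\mathcal G\Big]\ge\frac{\|a\|^2}{Kn_tg^2}.$$

Part (b) makes no assumption on the weights. When they are of order $1/N$ and $n_t$ is of order $N$, the remainder is of order $1/N$. The normal approximation, on the root-$N$ scale, then has the classical accuracy $N^{-1/2}$.

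For limits, let the units be i.i.d., let $a\neq0$ depend on $N$, and fix $t$ and $G$. Call a time $s$ *admissible* if $\Pr(\widetilde T\ge s)>0$. We use three conditions.

**(R1)** $\mathbb EY^2<\infty$, and $G(T-)>0$ almost surely on $\{T<t\}$.

**(R2)** $\max_i|a_i|(1+|Y_i|)=o_p(\|a\|)$ and $\sum_ia_i^2Y_i^2=O_p(\|a\|^2)$.

**(R3)** For each $\delta>0$ there is an admissible $s_0$ with
$$\limsup_N\Pr\Big\{\int_{[s_0,\infty)}D\,d(1/G)>\delta\|a\|^2\Big\}\le\delta .$$

If $t$ is admissible, the three conditions reduce to $\max_i|a_i|=o_p(\|a\|)$.

For variance estimation, let $p_l$ be $N$ times the Kaplan–Meier mass of unit $l$ if it is uncensored, and zero otherwise. For a censored unit $i$, let $B_i$ be the set of units leaving after it, with tied censorings ordered at random. Let $\bar a_{B_i}$ be their mean weight, and define
$$\widehat\Gamma=\sum_{i:\Delta_i=0,\ B_i\ne\emptyset}\Big[\frac1{|B_i|}\sum_{l\in B_i}p_l(a_l-\bar a_{B_i})\{Y_l-\omega(C_i)\}\Big]^2 .$$
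This is computed by one sort and cumulative sums.

**Theorem 2.** *Assume (A) and (R1)–(R3).*

*(a) We have $\sigma_N=O_p(\|a\|)$ and*
$$d_W\{\mathcal L(\widehat\tau-\widehat\tau^\circ\mid\mathcal G),\mathcal N(0,\sigma_N^2)\}=o_p(\|a\|).$$

*(b) Let $\tau_N$ and $v_N>0$ be $\mathcal G$-measurable, with $\|a\|=O_p(v_N)$ and $\sigma_N^2/v_N^2\to_p\sigma^2$, a constant. Then $(\widehat\tau-\tau_N)/v_N$ converges in law if and only if $(\widehat\tau^\circ-\tau_N)/v_N$ does. The first limit is the second convolved with $\mathcal N(0,\sigma^2)$.*

*(c) Let $b$ be $\mathcal G$-measurable with $\|b\|=O_p(\|a\|)$, and let $\|\widehat b-b\|=o_p(\|a\|)$. Then*
$$\sum_i(a_i\widehat\theta_i+\widehat b_i)^2-\widehat\Gamma=\sum_i(a_iY_i+b_i)^2+\sigma_N^2+o_p(\|a\|^2).$$

Complete-data sandwich estimators have the form $\sum_i(a_iY_i+b_i)^2$, where $b_i$ accounts for centering and for estimating the weights. Part (c) says to insert the pseudo-observations and subtract $\widehat\Gamma$. Omitting the subtraction is conservative for all these weights, extending the findings of Jacobsen and Martinussen (2016) and Overgaard (2024).

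Next let $S(s)=\Pr(T>s)$, $\mu(s)=\mathbb E(Y\mid T>s)$ and
$$I=\int\mathbb E[\{Y-\omega(s)\}^2;\,T>s]\,d(1/G)(s).$$

**Corollary 1.** *Assume (A) and (R1). Let $w_i=w(Z_i,X_i)$ satisfy $0<\mathbb E\{w^2(1+Y^2)\}<\infty$ and*
$$N^{-1}\sum_i(Na_i-w_i)^2(1+Y_i^2)\to_p0 .$$
*Suppose that one of the following holds:*

*(i) $t$ is admissible;*

*(ii) $I<\infty$ and $N|a_i|\le\Lambda_NU(Z_i,X_i)$, with $\Lambda_N=O_p(1)$ and $\mathbb E(U^4\mid T)$ bounded.*

*Then (R2) and (R3) hold, and*
$$N\sigma_N^2\to_p\sigma^2=\int\mathbb V[w\{Y-\mu(s)\}\mid T>s]\,S(s)\,d(1/G)(s)<\infty .$$
*For $V\geq0$, $\sqrt N(\widehat\tau-\tau)$ converges to $\mathcal N(0,V+\sigma^2)$ if and only if $\sqrt N(\widehat\tau^\circ-\tau)$ converges to $\mathcal N(0,V)$.*

**Remark 1.** Take the weights (2.1) with a smooth parametric propensity score. Under the usual M-estimation conditions they converge in mean square, and $\widehat\tau^\circ$ is asymptotically normal (Li and Li, 2019). Case (i) therefore recovers the consistency and asymptotic normality in Theorem 1 of Zeng et al. (2023), with the variance in the additive form of Overgaard (2024). The passage from complete to censored data needs no model, smoothness, convergence rate or sample splitting.

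**Remark 2.** Theorem 2 does not require the weights to converge to a function of $(Z_i,X_i)$. It therefore applies to matching, as well as to subclassification, trimming and calibration. It also applies to augmented estimators whose outcome model is a linear smoother tuned without the outcomes.

**Remark 3.** Overlap weights are bounded, so case (ii) applies with $U=1$ and no strict overlap. It covers the ASCE when $\int\mathbb E\{(T-s)_+^2\}\,d(1/G)(s)<\infty$.

For finite $t$, the condition in case (ii) reads $\mathbb E[(Y-\omega)^2/G(T-)]<\infty$, a condition of the type used by Akritas (2000) for Kaplan–Meier integrals. It cannot be weakened when some units outlive the follow-up.

**Theorem 3.** *Assume (A), $t<\infty$, $\Pr(T\ge t)>0$, and $G(s)>0$ for $s<t$. Consider a two-arm trial in which treatment is a fair coin toss independent of $T$. Let $\widehat\tau$ be the difference between the arm means of the pseudo-observations, or zero if an arm is empty. Then $\sqrt N\widehat\tau$ is asymptotically normal if $I<\infty$, and is not bounded in probability if $I=\infty$.*

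For example, let censoring be uniform on $(0,t)$. The RACE at $t$ always has $I<\infty$. The SPCE at $t$ has $I=\infty$ whenever $T$ has a density bounded away from zero just before $t$.

## 4. Discussion

Under independent censoring, a limit theorem for a linear complete-data estimator carries over to pseudo-observations under (R1)–(R3). Censoring adds an independent normal error whose variance is explicit.

Some limits remain. The weights may not depend on the censoring times. If the censoring distribution differs across finitely many strata, such as treatment arms, one can compute pseudo-observations within strata and apply Theorem 1 to each. General covariate-dependent censoring is not covered. We do not know whether the logarithm in Theorem 1(c) is needed, and for the ASCE we prove only that $I<\infty$ is sufficient. The question of which tilting function is most efficient is not revisited.

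## Appendix: Proofs

Here $i,j,l$ index units, and $\lesssim$ hides a universal constant. Sections A.1–A.3 are conditional on $\mathcal G$.

### A.1 The jumps of the estimator

Let $s(u)=\inf\{s\ge0:G(s)\le e^{-u}\}$. Write $C_i=s(E_i)$ with independent standard exponential $E_i$, and put $x_i=-\log G(T_i-)$. Almost surely, unit $i$ is censored exactly when $E_i<x_i$. For almost every $u$, $T_i>s(u)$ exactly when $x_i>u$.

On the $u$-scale, unit $i$ leaves at $E_i\wedge x_i$, with simultaneous events processed in the order of $T_i$. This changes no Kaplan–Meier estimate. The measure $d(1/G)$ is the image of $e^u du$ under $s(\cdot)$. From now on, functions of $s$ are evaluated at $s(u)$.

Let $A_0(u)=\{i:x_i>u\}$, of size $n$. Let $A$ be the risk set just before $u$, and put
$$r=|A|,\qquad m=r-1,\qquad \rho=\min(1,e^u/n),\qquad y_i=Y_i-\omega .$$
Since $G\{s(u)\}\le e^{-u}$, we have $\int\rho De^u du\le\mathcal B$. The processes
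$$M_j(u)=1\{E_j\le u,\,E_j<x_j\}-\int_0^u1\{j\in A(v)\}\,dv$$
are orthogonal martingales, and $L=-\sum_j\int e^uf_j\,dM_j$.

Give each unit initial mass one. Just before $u$, each unit at risk has mass $\kappa$ in the full sample and mass $\kappa_i$ in the sample without $i$. The $\kappa_i$ for $i\in A$ have a common value $\kappa'$. Events do not change these masses.

Suppose $j$ is censored while $r\ge2$. Then $\kappa$ and the $\kappa_i$ with $i\notin A$ are multiplied by $r/(r-1)$, and $\kappa_j$ is unchanged. If $r\ge3$, $\kappa'$ is multiplied by $(r-1)/(r-2)$. If $r=2$, the sample without the survivor is exhausted, and we double $\kappa'$ by convention.

Thus $\kappa'/\kappa$ is a product of factors $(q-1)^2/\{q(q-2)\}$ over distinct integers $q\ge\max(3,r+1)$. Telescoping gives
$$0\le\kappa'/\kappa-1\le\min(1,2/r).\tag{A.1}$$

Let $\widehat\tau(u)$ be the estimator when only censorings up to $u$ are applied. It moves from $\widehat\tau^\circ$ to $\widehat\tau$ by jumps at the censoring times. Write $\bar y_B$ for the mean over a set $B$, with $\bar y_\emptyset=0$.

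Suppose $j\in A$ is censored at $u$, and put $B=A\setminus\{j\}$ and $d_j=\bar y_B-y_j$. Then $N\widehat\theta$ changes by $\kappa d_j$. The change in $(N-1)\widehat\theta_{-i}$ is

- $\kappa_id_j$ if $i\notin A$;
- zero if $i=j$;
- $\kappa'(\bar y_{B\setminus\{i\}}-y_j)$ if $i\in B$.

Therefore $\widehat\tau(u)$ jumps by
$$H_j=(W+\kappa'a_j)d_j+\kappa'c_B,\qquad W=\sum_ia_i(\kappa-\kappa_i),\qquad c_B=\sum_{i\in B}a_i(\bar y_B-\bar y_{B\setminus\{i\}}).\tag{A.2}$$
For $m\ge2$, $c_B$ is the sample covariance of $a$ and $y$ on $B$, with divisor $m-1$.

Every set $F$ with at least two elements satisfies $\sum_{j\in F}(\bar y_{F\setminus\{j\}}-y_j)=0$. Applying this to each of the $N+1$ estimators gives
$$\sum_{j\in A}H_j=0\quad\text{when }r\ge3.\tag{A.3}$$

### A.2 Two lemmas

Fix $u$ and $j\in A_0(u)$. For $p=0,1,2$, let $P_j^p$ be the law under which $j$ is never censored and each of the other $m$ units at risk is censored at rate $1+p/m$. Up to time $u$, $P_j^0$ is the original law conditional on $j\in A(u)$.

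Let $\mathcal H_u$ record the times of earlier censorings, without their identities, and the identities of earlier observed events. It determines $r,\kappa,\kappa'$. Permuting $A_0(u)\setminus\{j\}$ preserves both $P_j^p$ up to time $u$ and $\mathcal H_u$. Hence:

**(E)** Given $\mathcal H_u$, the set $A\setminus\{j\}$ is a simple random sample of size $m$ from $A_0(u)\setminus\{j\}$.

Put $V_j=\sum_{i\ne j}a_i(1-\kappa_i/\kappa)$, so that $W=\kappa V_j+a_j(\kappa-\kappa')$.

**Lemma 1.** *At time $u$:*

*(i) $\mathbb E_j^p(1/r)\le3\rho$ for $p=0,1,2$;*

*(ii) $\mathbb E_j^0(\kappa^2\Xi)\le2e^{2u}\,\mathbb E_j^2\Xi$ for every $\Xi\ge0$ determined by the past;*

*(iii) $\mathbb E_j^0(\kappa e^{-u}-1)^2\le9\rho$;*

*(iv) $\mathbb E_j^2V_j^2\lesssim\alpha^*\rho$.*

*Proof.* (i) For $v\le u$, let $m'(v)$ count the units of $A_0(u)\setminus\{j\}$ not yet censored. It starts at $n-1$ and decreases at rate $m'(1+p/m)\le m'+2$. The generator applied to $1/(m'+3)$ is therefore at most $1/(m'+3)$. Gronwall's inequality gives $\mathbb E_j^p\{1/(r+2)\}\le e^u/(n+2)$. Now use $1/r\le\min\{1,3/(r+2)\}$.

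(ii) The likelihood ratio of $P_j^p$ to $P_j^0$ is
$$\mathrm{LR}_p=\prod(1+p/m)\,\exp\Big(-p\int_0^u1\{m\ge1\}\,dv\Big),$$
where the product runs over censorings before $u$. Also $\kappa=\prod(1+1/m)$. The values of $m$ in these products are distinct integers at least $r(u)$. Hence
$$\kappa^2e^{-2u}\le\mathrm{LR}_2\prod_{q\ge r(u)}\frac{(q+1)^2}{q(q+2)}=\mathrm{LR}_2\{1+1/r(u)\},$$
which proves (ii).

(iii) The last display and (i) give $\mathbb E_j^0(\kappa e^{-u})^2\le1+3\rho$. On $\{r(u)\ge2\}$ we have $\kappa e^{-u}=\mathrm{LR}_1$. So $\mathbb E_j^0(\kappa e^{-u})\ge P_j^1(r\ge2)\ge1-3\rho$. Expand the square.

(iv) The process $V_j$ starts at zero and changes only at censorings. By the mass updates in Section A.1, censoring $l\in A\setminus\{j\}$ changes it by
$$\frac{\kappa'}{\kappa r}\big(a_l-\bar a_{A\setminus\{j,l\}}\big),\qquad\bar a_\emptyset=0 .$$
For $r\ge3$ these jumps sum to zero over $l$, so they form a $P_j^2$-martingale. There is at most one further jump, when $r=2$. By (A.1), the squared jumps sum over $l$ to at most $16r^{-2}\sum_{l\in A\setminus\{j\}}a_l^2$.

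By (E), at any $v\le u$ the conditional mean of $\sum_{l\in A\setminus\{j\}}a_l^2$ is at most $2m\alpha^*(u)$. Therefore
$$\mathbb E_j^2V_j^2\lesssim\alpha^*\,\mathbb E_j^2\int_0^u1\{m\ge1\}\frac{m+2}{r^2}\,dv=\alpha^*\,\mathbb E_j^2\sum_{\text{censorings}}\frac1{r^2}\le\alpha^*\,\mathbb E_j^2\frac1{r(u)} .$$
The last step holds because the risk-set sizes at earlier censorings are distinct integers exceeding $r(u)$. Apply (i). ∎

**Lemma 2.** *Draw units without replacement from a finite population. Let $B$ consist of $m\ge1$ draws at fixed positions, and let $l$ be any one draw, inside or outside $B$. With unsubscripted bars denoting population means, any two variables $z,z'$ satisfy*
$$\mathbb E\{z_l'^2(\bar z_B-\bar z)^2\}\lesssim\big(\overline{z'^2z^2}+\overline{z'^2}\;\overline{z^2}\big)/m .$$

*Proof.* Centering $z$ increases the right side by at most a constant factor, so assume $\bar z=0$ and population size $n\ge2$. Given $l$, the other draws come from a population with mean $-z_l/(n-1)$ and mean square at most $2\overline{z^2}$. The sum of those in $B$ has second moment at most $z_l^2+2m\overline{z^2}$. Thus $\mathbb E(\bar z_B^2\mid l)\le4(z_l^2+\overline{z^2})/m$. Multiply by $z_l'^2$ and average. ∎

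### A.3 Proof of Theorem 1

**(a)** Assume $\mathcal B<\infty$. By (A.3),
$$R=\sum_j\int\big(1\{r\ge3\}H_j+e^uf_j\big)\,dM_j+(\text{sum of the jumps occurring when }r\le2).$$
There are at most two jumps of the second kind. The martingale isometry and compensation give
$$\mathbb ER^2\lesssim\int\mathbb E\sum_{j\in A}\big\{(H_j+e^uf_j)^2+1\{r\le2\}e^{2u}f_j^2\big\}\,du.\tag{A.4}$$
It suffices to bound the integrand by a constant times $\rho De^u$.

Fix $u$, let bars denote means over $A_0(u)$, and put $\Omega=\overline{a^2y^2}+\overline{a^2}\;\overline{y^2}$. Then $n\Omega\le D$, $c^2\le\Omega$ and $\overline{f^2}\lesssim\Omega$. With $\zeta_j=a_j(\bar y_B-\bar y)+c_B-c$, equation (A.2) becomes
$$H_j+e^uf_j=Wd_j+(\kappa'-e^u)(\zeta_j-f_j)+e^u\zeta_j.\tag{A.5}$$

For the first term, $\sum_{j\in A}d_j^2\le4\sum_{j\in A}y_j^2$. Using $W=\kappa V_j+a_j(\kappa-\kappa')$, (A.1) and Lemma 1,
$$\mathbb E\sum_{j\in A}W^2d_j^2\lesssim e^{-u}\sum_{j\in A_0}y_j^2\,\mathbb E_j^0\{\kappa^2(V_j^2+a_j^2/r)\}\lesssim\rho De^u .$$

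For the other terms, let $\mathbb E_*$ denote expectation when $j$ is uniform on $A_0(u)$ and the data follow $P_j^0$. Then $\mathbb E\sum_{j\in A}\Xi_j=ne^{-u}\mathbb E_*\Xi_j$ for any $\Xi_j\ge0$ determined by the past. The law of $\mathcal H_u$ does not depend on $j$. By (E), given $\mathcal H_u$, the pair $(j,B)$ consists of draws without replacement from $A_0(u)$. We claim that
$$\mathbb E_*(\zeta_j^2\mid\mathcal H_u)\lesssim\Omega/r.\tag{A.6}$$

For $m\ge1$, Lemma 2 handles $a_j(\bar y_B-\bar y)$. For $m\ge2$,
$$c_B-c=\frac m{m-1}\Big\{(\overline{ay}_B-\overline{ay})-(\bar a_B-\bar a)\bar y_B-\bar a(\bar y_B-\bar y)\Big\}+\frac c{m-1}.$$
Lemma 2 bounds each term in braces, using $\bar y_B^2\le m^{-1}\sum_{l\in B}y_l^2$ for the middle one. If $m=1$, then $c_B=a_ly_l$ with $B=\{l\}$. If $m=0$, then $\zeta_j=-a_j\bar y-c$. In these two cases the required second moments are $\lesssim\Omega$ and $r\le2$. This proves (A.6).

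By (A.1) and Lemma 1,
$$\mathbb E_*(\kappa'-e^u)^2\lesssim e^{2u}\rho,\qquad\mathbb E_*(1/r)\lesssim\rho,\qquad P_*(r\le2)\lesssim\rho .$$
Condition on $\mathcal H_u$ and apply (A.6). The last two terms of (A.5), and the last term of (A.4), each contribute at most a constant times $ne^{-u}\cdot e^{2u}\rho\Omega\le\rho De^u$. This proves (a).

**(b)** We have $D(s)=0$ for $s\ge t$. For $s<t$, the inequality $n(s)\alpha^*(s)\le\|a\|^2$ gives $D(s)\le2\beta^2\|a\|^2$. Also $n(s)G(s)\ge n_tg$ and $\int_{[0,t)}d(1/G)\le1/g$. The first bound follows.

For independent centered $\ell_i$ with total variance $\sigma^2>0$, Goldstein (2010) gives the first inequality in
$$d_W\Big\{\mathcal L\Big(\sum_i\ell_i\Big),\mathcal N(0,\sigma^2)\Big\}\le\sigma^{-2}\sum_i\mathbb E|\ell_i|^3\le\max_i\|\ell_i\|_\infty.\tag{A.7}$$
Here $|f_i|\le2\beta\max_l|a_l|$, $f_i(s)=0$ for $t\le s<T_i$, and $\xi_i$ has variation at most $2/g$ on $[0,t)$. Apply (A.7) to $L$ and add $\mathbb E|R|$.

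**(c)** With $\omega\equiv0$, the remainder is linear in the outcome vector. For a set $F$ of units, let $R_F$ correspond to $Y_i=1\{i\in F\}$. By (a), $\mathbb ER_F^2\lesssim\sum_{i\in F}\pi_i$, where
$$\pi_i=\int_{[0,T_i)}\min\{1,1/(nG)\}(a_i^2+\alpha^*)\,d(1/G).$$
Moreover, $R_1(s)=-R_{\{i:T_i<s\}}$ and $\sum_{T_i<t}\pi_i=\mathcal B_1(t)$.

We use the Rademacher–Menshov argument. Order the units with $T_i<t$ by event time. Each initial segment is a disjoint union of at most $1+\log_2N$ dyadic blocks, and each unit belongs to at most that many blocks. Cauchy–Schwarz gives the bound for $R_1$. Finally, $R_2(s)=\int_0^sR_1(v)\,dv$.

**(d)** Let half the event times equal $t/2$ and half equal $t$. Let $C=t/4$ with probability $1-g$, and $C=2t$ otherwise. Take $a=(1,0,\dots,0)$. Let $B$ be the set of uncensored units other than unit 1, and let $m=|B|$.

Let $\Theta$ be the change in $\widehat\theta_1$ when unit 1 is switched from censored to uncensored. For $m\ge1$,
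$$\Theta=N(Y_1-\bar Y_B)/(m+1).$$
Conditioning on $C_2,\dots,C_N$ shows that every additive approximation has mean squared error at least $g(1-g)\mathbb V(\Theta)$.

The sampling variance formula gives $\mathbb V(\bar Y_B\mid m)\ge\{1-m/(N-1)\}/(4m)$. With $\lambda=(N-1)g\ge1$, the event $1\le m\le1.9\lambda$ has probability at least $1-e^{-1}-1/1.9>0.1$. On it, $1-m/(N-1)\ge0.05$. Hence $\mathbb V(\Theta)\gtrsim N^2/\lambda^3$, and the error is $\gtrsim1/(Ng^2)$. ∎

### A.4 Proofs of Theorem 2 and Corollary 1

Let $s^*$ be the supremum of the admissible times. By (R1), $\Pr(s^*<T<t)=0$. If $s^*$ is not admissible, then also $\Pr(s^*\le T<t)=0$. Thus
$$\inf_{s_1\text{ admissible}}\Pr(s_1<T<t)=0.\tag{A.8}$$

**Lemma 3.** *Assume (R1). If $z$ is $\mathcal G$-measurable, $\|z\|=O_p(1)$, and $z_l=0$ whenever $T_l\ge t$, then*
$$\sup_s\Big|\sum_{T_l>s}(p_l-1)z_l\Big|=o_p(\sqrt N).$$

*Proof.* Fix an admissible $s_1$. Uniform consistency of the Kaplan–Meier estimator of $G$ before $s_1$ gives $p_l=\Delta_le^{x_l}\{1+o_p(1)\}$ uniformly over $T_l\le s_1$. The resulting error is $o_p(1)\sum|z_l|=o_p(\sqrt N)$. By Kolmogorov's inequality, the partial sums of $(\Delta_le^{x_l}-1)z_l$ over these units, ordered by $T_l$, are uniformly $O_p(1)$.

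While at risk, a unit loses its mass $\kappa$ at rate one. If $r\ge2$, it also gains $\kappa/(r-1)$ at rate $r-1$. Its mass is therefore a supermartingale, and $\mathbb E(p_l\mid\mathcal G)\le1$. The units with $T_l>s_1$ contribute, in conditional mean, at most
$$2\|z\|\,\#\{l:s_1<T_l<t\}^{1/2}.$$
Apply (A.8). ∎

**Proof of Theorem 2.** Normalize $\|a\|=1$. Choose $s_0$ from (R3), and split every integral into a head $s<s_0$ and a tail $s\ge s_0$. Write $D_{\rm tail}=\int_{[s_0,\infty)}D\,d(1/G)$.

On the head, $d(1/G)$ is finite and $\omega$ is bounded. Uniformly there,
$$1/n=O_p(N^{-1}),\quad\alpha^*=O_p(N^{-1}),\quad D=O_p(1),\quad\bar Y=O_p(1),\quad c=O_p(N^{-1/2}).$$
Hence $\mathcal B\le O_p(N^{-1})+D_{\rm tail}$, and (R3) gives $\mathcal B=o_p(1)$.

**(a)** We have $\sum_{T_i>s}f_i^2\le\sum_{T_i>s}a_i^2(Y_i-\bar Y)^2\le2D$. So $\sigma_N=O_p(1)$, and the tail of $L$ has conditional variance at most $2D_{\rm tail}$. By (R2), the head summands of $L$ are bounded by a common $\mathcal G$-measurable $o_p(1)$ quantity. Apply (A.7) to the head and Theorem 1(a) to $R$, and let $\delta\downarrow0$.

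**(b)** By (a), the conditional characteristic function of $(\widehat\tau-\widehat\tau^\circ)/v_N$ at $\lambda$ tends in probability to $e^{-\lambda^2\sigma^2/2}$. The unconditional characteristic functions of the two standardized estimators therefore satisfy
$$\varphi_N(\lambda)=e^{-\lambda^2\sigma^2/2}\varphi_N^\circ(\lambda)+o(1).$$
The factor is continuous and never zero, so Lévy's continuity theorem gives both directions.

**(c)** Put $\eta_i=\int_{[0,T_i)}(Y_i-\bar Y)\,d\xi_i$ and $\Gamma=\int nc^2\,d(1/G)$. Then $\sum_ia_i^2\mathbb E(\eta_i^2\mid\mathcal G)=\sigma_N^2+\Gamma$.

Apply Theorem 1(a) to the weights $\epsilon_ia_i$, with independent random signs $\epsilon_i$. This leaves $\mathcal B$ unchanged. Averaged over the signs, the part of $L$ involving $c$ has variance at most $\int(2D/n)\,d(1/G)\le2\mathcal B$. Consequently,
$$\sum_ia_i^2\,\mathbb E\{(\widehat\theta_i-Y_i-\eta_i)^2\mid\mathcal G\}\lesssim\mathcal B=o_p(1).$$

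The tail of the vector $(a_i\eta_i)$ has conditional mean squared norm at most $2D_{\rm tail}$. Its head entries are conditionally independent, centered and uniformly $o_p(1)$. Chebyshev's inequality, applied to the cross terms and to the squares, now gives
$$\sum_i(a_i\widehat\theta_i+\widehat b_i)^2=\sum_i(a_iY_i+b_i)^2+\sigma_N^2+\Gamma+o_p(1).$$
It remains to show $\widehat\Gamma-\Gamma=o_p(1)$. Order tied censorings by the $E_i$.

*Tail.* After a censoring at $u$, each of the $m$ units in $B$ has mass $\kappa^+\le2\kappa$. We have $\sum_{l\in B}p_l\le m\kappa^+$, and each $p_l$ has conditional mean at most $\kappa^+$. By Cauchy–Schwarz, the corresponding summand of $\widehat\Gamma$ has conditional mean at most
$$4\kappa^2m^{-1}\sum_{l\in B}(a_l-\bar a_B)^2y_l^2 .$$
By Lemmas 1(ii) and 2, its $\mathbb E_*$-mean is $\lesssim e^{2u}\Omega$. Integrating against $ne^{-u}du$ bounds the conditional mean of the tail of $\widehat\Gamma$ by a constant times $D_{\rm tail}$. The tail of $\Gamma$ is at most $D_{\rm tail}$.

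*Head.* Symmetrization and Lévy's maximal inequality give, uniformly in $u$,
$$\sum_{l\in A}a_l=e^{-u}n\bar a+O_p(1),\qquad r=ne^{-u}+O_p(\sqrt N).$$
Thus $\bar a_B-\bar a=O_p(N^{-1})$ uniformly on the head, where also $\bar a=O_p(N^{-1/2})$.

For finite $t$, apply Lemma 3 to $a_l(Y_l-\omega)$ and $(Y_l-\omega)/\sqrt N$. For $t=\infty$, apply it to $a_lY_l$, $a_l$, $Y_l/\sqrt N$ and $1/\sqrt N$. In both cases the $i$th bracket in $\widehat\Gamma$ equals $e^{E_i}c(C_i)+o_p(N^{-1/2})$, uniformly on the head.

The head of $\widehat\Gamma$ is therefore $\sum_i(1-\Delta_i)1\{C_i<s_0\}e^{2E_i}c(C_i)^2+o_p(1)$. These summands are conditionally independent and uniformly $O_p(N^{-1})$, and their conditional means add up to the head of $\Gamma$. Chebyshev's inequality and $\delta\downarrow0$ finish the proof. ∎

**Proof of Corollary 1.** The moment assumptions give $N\|a\|^2\to_p\mathbb Ew^2>0$ and (R2). In case (i), (R3) holds with $s_0=t$.

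In case (ii), condition on the event times and order the units by decreasing $T_i$. The Hájek–Rényi inequality gives $\sup_s\overline{U^2}(s)=O_p(1)$. Hence $D_{\rm tail}/\|a\|^2$ is at most an $O_p(1)$ factor, not depending on $s_0$, times a variable whose mean is bounded by a constant times the tail of $I$. That tail involves only $s_0<T<t$. It can be made arbitrarily small by (A.8) and dominated convergence, so (R3) holds.

Before any admissible time, $N\sum_{T_i>s}f_i(s)^2$ converges uniformly in probability to the integrand of $\sigma^2$, by the Glivenko–Cantelli theorem and the mean-square convergence of the weights. Condition (R3) controls the tails of $N\sigma_N^2$. The same bound passes to the limiting integral over $[s_0,s_1)$ for each admissible $s_1$, and the limiting integrand vanishes for $s\ge s^*$. Thus $N\sigma_N^2\to_p\sigma^2<\infty$. Apply Theorem 2(b) with $v_N=N^{-1/2}$. ∎

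### A.5 Proof of Theorem 3

If $I<\infty$, use Corollary 1(ii) and the ordinary central limit theorem. Suppose $I=\infty$. Then $G(t-)=0$, so $\widetilde T<t$ almost surely. Shift the outcome so that $\omega=0$. Now $Y$ is bounded and vanishes on $\{T\ge t\}$. Put
$$\vartheta_i=Y_i+\int_{[0,T_i)}(Y_i-\mu)\,d\xi_i .$$

*Step 1: $\widehat\theta_1\to_p\vartheta_1$.* Fix $s_1<t$. Replace $Y$ by $\mu(s_1)$ on $\{T>s_1\}$, and replace $\omega$ by the same constant. Apply Theorem 1(a) with $a=(1,0,\dots,0)$. Here $\mathcal B=O_p(N^{-1})$, and the part of $L$ involving $c$ has conditional variance $O_p(N^{-1})$. So the modified pseudo-observation $\widehat\theta_1'$ converges to $\vartheta_1$ on $\{\widetilde T_1\le s_1\}$.

On this event, provided someone is at risk after $s_1$, the difference $\widehat\theta_1-\widehat\theta_1'$ is a product of two factors. The first is the pseudo-observation of $1\{T>s_1\}$, which is $O_p(1)$ by the same argument. The second is the error of the Kaplan–Meier estimate of $\mu(s_1)$, which is $o_p(1)$ by Lemma 3. Let $s_1\uparrow t$.

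*Step 2: $\mathbb E\vartheta_1^2=\infty$.* On the $u$-scale, let $\Phi(u)=\int_0^u\mu(v)e^vdv$. A unit censored at $u$ has $\vartheta=\mu(u)e^u-\Phi(u)$. A unit with an event at $x$ has $\vartheta=Ye^x-\Phi(x)$.

Suppose $\mathbb E\vartheta^2<\infty$. Observed censorings have subdensity at least $\Pr(T\ge t)e^{-u}$, so $\phi(u)=e^{-u/2}\{\mu(u)e^u-\Phi(u)\}$ is square integrable. We have $(e^{-u}\Phi)'=e^{-u/2}\phi$. Also $e^{-u}\Phi(u)\to0$, because $\mu(u)\to0$. Integrating from $u$ to infinity gives $|\Phi(u)|\le e^{u/2}\|\phi\|_2$.

The uncensored units give $\mathbb E[e^{-x}\{Ye^x-\Phi(x)\}^2;\,T<t]<\infty$. Together these bounds imply $\mathbb E(Y^2e^x;\,T<t)<\infty$, contradicting $I=\infty$.

*Step 3.* Let $\bar\theta$ and $\widehat v$ be the sample mean and variance of the pseudo-observations, with divisor $N$. For every $M>0$, Step 1 and exchangeability give
$$\widehat v\ge\frac1{2N^2}\sum_{i,l}\min\{(\widehat\theta_i-\widehat\theta_l)^2,M\}\to_p\tfrac12\,\mathbb E\min\{(\vartheta_1-\vartheta_2)^2,M\}.$$
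By Step 2, $\widehat v\to_p\infty$.

Code the arms by independent signs $\epsilon_i$. When both arms are nonempty,
$$\widehat\tau=\frac2{N(1-\bar\epsilon^2)}\sum_i\epsilon_i(\widehat\theta_i-\bar\theta).$$
The signs are independent of the pseudo-observations. The Paley–Zygmund inequality gives $\Pr(\sqrt N|\widehat\tau|\ge\widehat v^{1/2})\ge3/16-o(1)$. Hence $\sqrt N\widehat\tau$ is not bounded in probability. ∎
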